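\documentclass[a4paper,12pt]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\cN{{\mathcal N}}
\def\cM{{\mathcal M}}
\def\mean{{\mathbf m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Crit}{Crit}

\title{Likely Intersections of Iterated Subvarieties in Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an endomorphism of $\PP^N$, and let $V,W$ be subvarieties such that $\dim V+\dim W\geq N$ and the orbit of $V$ is Zariski dense. We prove that the intersections $f^n(V)\cap W$ are Zariski dense in $W$ in two situations: for every $f$, if $W$ is a hypersurface containing no totally invariant subvariety; and for $V,W$ of any dimensions, if $f$ lies outside an explicit class of exceptional maps. Any set of $n$ of positive upper Banach density suffices. This answers a question of Saleh and Yap in these cases.
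\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Two subvarieties of $\PP^N$ whose dimensions add up to at least $N$ always meet. If one of them is moved by the iterates of an endomorphism, the intersection number grows exponentially, and one expects the intersection points to fill out the other. B\'ezout's theorem does not give this, because it counts with multiplicities: the whole intersection could sit at one point of very high contact. The set to be understood is the following:

\begin{definition}
Let $f$ be an endomorphism of a variety, let $V,W$ be subvarieties, and let $\cN\subseteq\NN$. We put
$$
\mathcal I_{\cN}(V,W)=\bigcup_{n\in\cN}\bigl(f^n(V)\cap W\bigr).
$$
\end{definition}

Saleh and Yap ask the next question for $\cN=\NN$, and also for arbitrary infinite sets $\cN$ \cite[Questions~1.9 and~1.10]{SY}.

\begin{question}\label{question}
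Suppose that $\dim V+\dim W$ is at least the dimension of the ambient variety. Which hypotheses make $\mathcal I_{\cN}(V,W)$ Zariski dense in $W$?
\end{question}

On the arithmetic side, Question~\ref{question} is an analogue of Silverman's theorem on integral points in orbits \cite{Sil}. When $V$ is a curve it is close to the dynamical Lang--Siegel and gcd problems, studied by Matsuzawa \cite{Ma1,Ma2} among others. On the analytic side, it is related to the conjecture of Dinh and Sibony \cite{DS08} on the equidistribution of the cycles $f^{n*}W$, recently proved in \cite{Eq}. Weak convergence of these cycles does not, however, control their intersections with a fixed subvariety.

Baldi and Urbanik \cite{BU} treat multiplication maps on abelian varieties. Saleh and Yap \cite[Thm.~1.7]{SY} treat two curves in $\PP^1\times\PP^1$ under a product of polynomials, for every infinite $\cN$, by means of B\"ottcher coordinates. Here we consider endomorphisms $f$ of $\PP^N$ of algebraic degree $d\geq2$, where neither a group law nor a product structure is available. We write $\Crit(f)$ for the critical hypersurface.

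\begin{definition}\label{def:exceptional}
A subvariety $E\subsetneq\PP^N$ is \textbf{totally invariant} if $g^{-1}(E)=E$ for some iterate $g$ of $f$. We call $f$ \textbf{exceptional} if it has a totally invariant subvariety, or if there are an iterate $g$ and a nonempty, possibly reducible, hypersurface $\Delta$ with
\begin{equation}\label{eq:exceptional}
\Delta\subseteq g^{-1}(\Delta)\subseteq\Delta\cup\Crit(g).
\end{equation}
\end{definition}

Condition \eqref{eq:exceptional} is modelled on the exceptional rational functions of Makarov and Smirnov \cite{MS}. Our main result is the following:

\begin{maintheorem}\label{thm:main}
Let $f$ be an endomorphism of $\PP^N_{\CC}$ of degree $d\geq2$. Let $V,W\subsetneq\PP^N$ be subvarieties such that $\dim V+\dim W\geq N$ and $\bigcup_nf^n(V)$ is Zariski dense. Assume that
\begin{enumerate}
\item\label{main1} $W$ is a hypersurface containing no totally invariant subvariety, or
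\item\label{main2} $f$ is not exceptional.
\end{enumerate}
Then $\mathcal I_{\cN}(V,W)$ is Zariski dense in $W$ for every $\cN\subseteq\NN$ of positive upper Banach density.
\end{maintheorem}

Part (\ref{main1}) applies to every endomorphism, and its hypothesis on $W$ cannot be dropped (Example~\ref{ex}). Part (\ref{main2}) puts no condition on $W$, and the intersections need not be proper. In particular, for all $N,d\geq2$ there is a nonempty Zariski open set of maps for which the conclusion holds for all such $V$ and $W$ (Prop.~\ref{prop:open}). The density of the orbit of $V$ is necessary unless $W$ lies in the closure of that orbit. We do not treat sets $\cN$ of Banach density zero, nor exceptional maps when $\operatorname{codim}W\geq2$.

The two parts are proved in Thm.~\ref{thm:hyp} and Thm.~\ref{thm:gen}. The idea of the second is as follows. Let $k=\dim V=\operatorname{codim}W$. Vanishing along $V\cap f^{-n}(W)$ to a small normalized order $1/\lambda$ removes a proportion of about $\lambda^{-k}$ of the sections on $V$. Suppose that the intersections stay in some $Z\subsetneq W$. Each of them is then a transverse point lying on $Z$ or a point of tangency. Both are conditions of codimension $k+1$ on a tangent plane, so on the space of tangent planes the same vanishing costs much less than $\lambda^{-k}$. An ergodic argument on a space of valuations shows that the conditions coming from different $n$ are independent, and we obtain more independent conditions on $V$ than there are sections.

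Several ingredients have precedents. Auxiliary sections obtained from volume estimates are a standard way to bound generalized gcd's, and exceptional sets of Banach density zero appear in \cite{Ma1}. The use of dynamics on spaces of valuations to control multiplicities is due to Favre and Jonsson \cite{FJ}. We do not use Vojta's conjecture, of which proofs have recently been announced (see \cite[\S1]{GHX}).

\subsection*{Organization of the Paper}
Section~\ref{sec:prelim} collects facts on densities, equidistribution and volumes. In Section~\ref{sec:val} we attach valuations to the intersections and prove the independence statement, Prop.~\ref{prop:indep}. Section~\ref{sec:hyp} deals with hypersurfaces, and Section~\ref{sec:gen} with arbitrary codimension.

\subsection*{Notations}
The ground field is $\CC$.
\begin{itemize}
\item Subvarieties are closed, irreducible and nonempty.
\item $S=\CC[x_0,\dots,x_N]$. We fix a homogeneous lift of $f$, also written $f$, with Jacobian matrix $Df$.
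\item If $E$ is a prime divisor on a smooth birational model of $X$, then $\ord_E$ is the order along $E$ of a section or an ideal on $X$, with $\ord_E0=\infty$. Pull-backs of divisors to models are not indicated.
\item The upper Banach density of $\cN$ is the upper limit of $\#(\cN\cap J)/\#J$ over intervals $J$ with $\#J\to\infty$. \emph{Almost all} $n$ means all $n$ outside a set of upper Banach density zero.
\end{itemize}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Densities and Orbits}\label{subsec:density}\hfill

Let $\cN$ have positive upper Banach density. An ultralimit of averages over suitable long intervals is a positive, translation invariant linear form $\mean$ on bounded sequences with $\mean(1)=1$ and $\mean(\cN)>0$. Here sets are identified with their indicator functions. The mean $\mean$ vanishes on sets of Banach density zero, so it applies to bounded sequences defined for almost all $n$. We recall Khintchine's recurrence lemma.

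\begin{lemma}\label{lem:khin}
If $\mean(\cM)=\alpha>0$, then the set of $j$ with $\mean(\cM\cap(\cM-j))\geq\alpha^2/2$ has bounded gaps.
\end{lemma}
\begin{proof}
By Cauchy--Schwarz, among any $r>2/\alpha$ translates of $\cM$ there are two whose intersection has mean at least $\alpha^2/2$. If the gaps were unbounded, we could choose $j_1<\dots<j_r$ with all differences outside the set.
\end{proof}

\begin{lemma}\label{lem:orbit}
Let $g$ be a rational self-map of a projective variety. Let $\Xi_0,\Xi_1,\dots$ be subvarieties such that $g$ is defined at the generic point of $\Xi_n$ and sends it to that of $\Xi_{n+1}$. Then there is $l\geq1$ such that, for every large $r$, the closure $B$ of $\bigcup_n\Xi_{r+ln}$ is irreducible, and for each closed $B_0\subsetneq B$ we have $\Xi_{r+ln}\not\subseteq B_0$ for almost all $n$.
\end{lemma}
\begin{proof}
The closures of $\bigcup_{n\geq r}\Xi_n$ stabilize, and $g$ permutes the components of the limit cyclically. Let $l$ be their number. For large $r$, the set $B$ is one of these components, and every tail of $(\Xi_{r+ln})_n$ is dense in it.

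By the theorem of Bell, Ghioca and Tucker on Noetherian spaces \cite{BGT}, applied to generic points, the set of $n$ with $\Xi_{r+ln}\subseteq B_0$ is a finite union of arithmetic progressions and a set of Banach density zero. If it contained an infinite progression, a whole tail would lie in a finite union of subvarieties of dimension less than $\dim B$.
\end{proof}

\subsection{Equidistribution}\hfill

Let $T$ be the Green current of $f$. It is a positive closed $(1,1)$-current of mass one with continuous local potentials. By \cite{BT}, products of such currents are continuous under uniform convergence of the potentials. They put no mass on proper analytic subsets, also after pull-back to another variety.

\begin{theorem}[\cite{Eq}]\label{thm:DS}
Let $\Gamma$ be an effective cycle of codimension $i$ on $\PP^N$ which meets every totally invariant subvariety properly. Then $d^{-ni}f^{n*}[\Gamma]\to(\deg\Gamma)\,T^i$.
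\end{theorem}

Part (\ref{main1}) of Thm.~\ref{thm:main} uses only the case $i=1$, which is due to Dinh and Sibony \cite{DS08}. They also proved the convergence for all cycles when $f$ lies in a suitable nonempty Zariski open set \cite{DS09}.

If $\Sigma$ is a hypersurface and $y$ is a point, B\'ezout's theorem applied to the preimage of a general line through $y$ gives
\begin{equation}\label{eq:fibre}
\#\bigl(f^{-n}(y)\cap\Sigma\bigr)\leq d^{n(N-1)}\deg\Sigma .
\end{equation}

\begin{lemma}\label{lem:walk}
Assume that $f$ has no totally invariant subvariety, and let $\Sigma$ be a hypersurface. Starting from any $y_0\in\PP^N$, choose $y_{n+1}$ at random among the $d^N$ preimages of $y_n$, counted with multiplicity. Then almost surely $y_n\in\Sigma$ for only finitely many $n$.
\end{lemma}
\begin{proof}
The transition operator preserves continuous functions, and $T^N$ is its only stationary measure by Thm.~\ref{thm:DS}. By Breiman's law of large numbers \cite{Br}, the empirical measures of $(y_n)$ almost surely converge to $T^N$. The visits to $\Crit(f)$ therefore have frequency zero. Hence the local degree $\kappa_n$ of $f^n$ at $y_n$ is almost surely at most $d^{n/2}$ for large $n$. By \eqref{eq:fibre}, the probability that $y_n\in\Sigma$ and $\kappa_n\leq d^{n/2}$ is at most $d^{-n/2}\deg\Sigma$. We conclude by Borel--Cantelli.
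\end{proof}

We also need a non-Archimedean consequence of Thm.~\ref{thm:DS}. Let $\Bbbk\subset\CC$ be a countable algebraically closed field over which $f$ is defined. By a \emph{semivaluation} on a graded $\Bbbk$-algebra containing $x_0,\dots,x_N$ we mean a function $w$ from homogeneous elements to $[0,\infty]$ with
$$
w(ss')=w(s)+w(s'),\qquad w(s+s')\geq\min\{w(s),w(s')\},
$$
the latter for $s,s'$ of the same degree, and with $w(\Bbbk^*)=0$, $w(0)=\infty$, $\min_iw(x_i)=0$. Under pointwise convergence the semivaluations form a compact metrizable space. For $\Bbbk[x_0,\dots,x_N]$ this is the Berkovich space $\PP^{N,\mathrm{an}}$ over the trivially valued field $\Bbbk$, and divisorial valuations are dense in it. It has the continuous self-map
\begin{equation}\label{eq:Phi}
(\Phi w)(s)=d^{-1}w(f^*s).
\end{equation}

A \emph{Fubini--Study function} is a function $w\mapsto\max_i(c_i-w(s_i)/t)$, where $c_i\in\mathbb Q$ and the $s_i$ are finitely many nonzero forms of degree $t$ without common zero. A \emph{psh function} is a decreasing limit of such functions which is not identically $-\infty$. Psh functions form a convex set. Boucksom and Jonsson proved that negligible sets are pluripolar:

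\begin{theorem}[{\cite[\S\S5 and 13]{BJ}}]\label{thm:BJ}
Let $u_i\leq0$ be psh functions on $\PP^{N,\mathrm{an}}$. The set where $\sup_iu_i$ differs from its upper semicontinuous regularization is contained in $\{\psi=-\infty\}$ for some psh function $\psi$.
\end{theorem}

The averaging in the next proof follows an argument of Cegrell \cite{Ce} in the complex case.

\begin{lemma}\label{lem:NA}
Let $\mu$ be a $\Phi$-invariant probability measure on $\PP^{N,\mathrm{an}}$. Assume that $\int w(s)\,d\mu\leq C\deg s$ for some $C$ and all nonzero forms $s$. If the hypersurface $\{s=0\}$ contains no totally invariant subvariety, then $w(s)=0$ for $\mu$-almost every $w$.
\end{lemma}
\begin{proof}
Keeping only the term with the largest $c_i$, we get $\int\psi\,d\mu\geq\sup\psi-C$ for Fubini--Study functions, and hence for psh functions. So $\mu\{\psi=-\infty\}=0$ for every psh function $\psi$.

Put $u(w)=-\min\{w(s)/\deg s,1\}$. Each $u\circ\Phi^l$ is a Fubini--Study function, so $U_J=\frac1J\sum_{l<J}u\circ\Phi^l$ is psh. By Thm.~\ref{thm:DS} and the upper semicontinuity of Lelong numbers, the largest multiplicity of $f^{l*}s$ at a point is $o(d^l)$. Izumi's inequality then gives $v(f^{l*}s)=o(d^l)$ for each divisorial valuation $v$. Thus, for each $J_0$, the function $\sup_{J\geq J_0}U_J\leq0$ vanishes on a dense set, and its regularization is zero. By Thm.~\ref{thm:BJ}, $\limsup_JU_J=0$ almost everywhere. Birkhoff's theorem gives $\int u\,d\mu=0$.
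\end{proof}

\subsection{Conditions Imposed by an Intersection}\label{subsec:volume}\hfill

Let $W\subset\PP^N$ be a subvariety of codimension $k\geq1$, whose homogeneous ideal $I$ is generated in degrees at most $e$. Let $X$ be a smooth projective variety of dimension $k$. Let $\varphi\colon X\to\PP^N$ be generically finite onto its image, with $\varphi(X)\not\subseteq W$, and put $H=\varphi^*\mathcal O(1)$. On a smooth model of $X$, the ideal $I$ pulls back to $\mathcal O(-F)$ with $F=\sum_Ea_EE$. The divisor $eH-F$ is base point free, so
$$
A=2eH-F
$$
is nef and big.

\begin{lemma}\label{lem:bezout}
We have $(2eH)^k-A^k\geq H^k$ and $0<H\cdot A^{k-1}\leq(4e)^k\,F\cdot A^{k-1}$.
\end{lemma}
\begin{proof}
Let $\Gamma\supseteq W$ be cut out by $k$ general forms of degree $2e$ in $I$. Outside $\varphi^{-1}(W)$, the scheme $\varphi^{-1}(\Gamma)$ consists of $A^k$ reduced points. For general $\gamma\in\operatorname{PGL}_{N+1}$, Kleiman's theorem shows that $\varphi^{-1}(\gamma\Gamma)$ has at most $(2eH)^k$ points, of which $(\deg W)H^k$ lie over $\gamma W$. As $\gamma\to1$, the latter approach $\varphi^{-1}(W)$, while the $A^k$ points persist away from it. This proves the first inequality.

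Since $2A-2eH$ is nef, we obtain
$$
H^k\leq(2eH)^k-A^k=\sum_{i<k}F\cdot A^i\cdot(2eH)^{k-1-i}\leq2^kF\cdot A^{k-1}.
$$
Finally, $0<H\cdot A^{k-1}\leq(2e)^{k-1}H^k$.
\end{proof}

We give each component $E$ of $F$ the weight
$$
\rho_E=\frac{a_E\,(E\cdot A^{k-1})}{F\cdot A^{k-1}}\geq0,\qquad\text{so that}\quad\sum_E\rho_E=1 .
$$

\begin{lemma}\label{lem:drop}
Let $c_E\geq0$ be rational numbers with $\sum\rho_Ec_E\geq1$, and let $\lambda\geq2e$ be an integer. The sections $u\in H^0(X,\lambda\tau H)$ with $\ord_Eu\geq\tau c_Ea_E$ for all $E$ form a subspace of codimension at least $\tau^kH^k/k!-o(\tau^k)$, as $\tau\to\infty$ through sufficiently divisible integers.
\end{lemma}
\begin{proof}
Multiplication by a general section of $(\lambda-2e)\tau H$ does not change the orders $\ord_E$, so we may assume $\lambda=2e$. Put $D=2eH-\sum c_Ea_EE$. The hypothesis says that $D\cdot A^{k-1}\leq A^k$. If $D$ is big, Fujita approximation and the Hodge type inequalities \cite[\S\S1.6 and 11.4]{Laz} give
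$$
\vol(D)^{1/k}(A^k)^{(k-1)/k}\leq D\cdot A^{k-1}.
$$
In any case $\vol(D)\leq A^k\leq(2eH)^k-H^k$, by Lem.~\ref{lem:bezout}.
\end{proof}

\section{Valuations Attached to the Intersections}
\label{sec:val}

Suppose that Thm.~\ref{thm:main} fails. Then there are a form $h$ not vanishing identically on $W$ and a set $\cN$ of positive upper Banach density such that
\begin{equation}\label{eq:bad}
f^n(V)\cap W\subseteq\{h=0\}\qquad\text{for all }n\in\cN .
\end{equation}

We may assume that $\dim V=\operatorname{codim}W=k$ with $1\leq k\leq N-1$. In case (\ref{main2}), replace $W$ by a general linear section. In case (\ref{main1}), replace $V$ by a curve with dense orbit, found as follows. Periodic points are dense in every periodic subvariety \cite{Fa}. So periodic subvarieties are defined over the countable field $\Bbbk$, and there are countably many. Since the orbit of $V$ is dense, some point of $V$ has no iterate in a proper periodic subvariety. Any curve in $V$ through this point will do.

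\subsection{Tangent Planes of the Iterates}\hfill

Let $X$ be a smooth projective model of $V$, and let $\varphi_n\colon X\to\PP^N$ be induced by $f^n$. Put $H_n=\varphi_n^*\mathcal O(1)\sim d^nH_0$. If $x$ is a local lift of $\varphi_0$ to $\CC^{N+1}$, we set, in local coordinates on $X$,
$$
x^{(n)}=f^n(x),\qquad p^{(n)}=x^{(n)}\wedge\partial_1x^{(n)}\wedge\dots\wedge\partial_kx^{(n)} .
$$
The coordinates of $p^{(n)}$ are global sections of $K_X+(k+1)H_n$, not all zero. They are the Pl\"ucker coordinates of the tangent plane to $f^n(V)$.

Let $R=S[p]$ be the bigraded coordinate ring of $\PP^N\times\PP(\bigwedge^{k+1}\CC^{N+1})$. For $s\in R$ of bidegree $(\alpha,\beta)$ we put
$$
s^{(n)}=s(x^{(n)},p^{(n)})\in H^0\bigl(X,\beta K_X+(\alpha+(k+1)\beta)H_n\bigr),
$$
and we use the same notation for ideals. Extend $f^*$ to $R$ by $p\mapsto d^{-1}(\bigwedge^{k+1}Df)\,p$. The chain rule and Euler's identity give
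$$
(f^*s)^{(n)}=s^{(n+1)} .
$$

Let $\hat f$ be the corresponding rational self-map, and let $\hat V_n$ be the closure of the image of $(x^{(n)},p^{(n)})$. We apply Lem.~\ref{lem:orbit} to this sequence, choosing a residue class in which $\cN$ has positive upper Banach density. After replacing $f$ by an iterate and $V$ by an image, we may assume:
\begin{itemize}
\item the closure $B$ of $\bigcup_n\hat V_n$ is irreducible, with prime ideal $\mathfrak p\subset R$;
\item if $s\notin\mathfrak p$ is bihomogeneous, then $s^{(n)}\neq0$ for almost all $n$.
\end{itemize}
The projection $\pi\colon B\to\PP^N$ is surjective. We regard its fibre $B_y$ as a set of $k$-planes in $T_y\PP^N$.

For almost all $n$ we have $f^n(V)\not\subseteq W$. For these $n$, Subsection~\ref{subsec:volume} applies to $\varphi_n$ and gives divisors $F_n=\sum a_EE$ and $A_n$, and weights $\rho_E$. We remove the other $n$ from $\cN$, and fix a mean $\mean$ with $\mean(\cN)>0$.

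The next lemma says that an intersection point is either simple or a zero of high order of a Jacobian. Let $I'\subset S$ be an ideal generated by forms of degree at most $e'$, and let $h'$ be a form. We denote by $\mathfrak j(I',h')\subset R$ the ideal generated by $I'$ and the elements
$$
h'\cdot\langle d\ell\wedge dG_1\wedge\dots\wedge dG_k,\,p\rangle,
$$
where $\ell$ is a linear form and $G_1,\dots,G_k\in I'$ have degree $e'$.

\begin{lemma}\label{lem:hensel}
Assume that $h'^{(n)}$ vanishes on the zero set of $I'^{(n)}\neq0$. Then, for every prime divisor $E$ on a model of $X$,
$$
\ord_E\mathfrak j(I',h')^{(n)}\geq\tfrac12\ord_EI'^{(n)} .
$$
\end{lemma}
\begin{proof}
Write $G=(G_1^{(n)},\dots,G_k^{(n)})$, and let $\delta$ be its Jacobian determinant in local coordinates. By Euler's identity, the displayed generator evaluates to $h'^{(n)}\ell^{(n)}\delta$ modulo $I'^{(n)}$. So we only need to consider the case $2\ord_E\delta<\ord_EI'^{(n)}$.

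Let $\gamma(t)$ be the image in $X$ of an arc transverse to $E$ at a general point. Then $G(\gamma)\equiv0$ modulo $t\,\delta(\gamma)^2$. By Newton's lemma there is a formal arc $\gamma'\equiv\gamma$ modulo $t\,\delta(\gamma)$ with $G(\gamma')=0$. We have $\delta(\gamma')\neq0$, so differentiating $G(\gamma')=0$ shows that $\gamma'$ is constant. Hence $\delta(\gamma(0))\neq0$, and $I'^{(n)}$ is the maximal ideal at $\gamma(0)$. It therefore contains $h'^{(n)}$ near that point, and $\ord_Eh'^{(n)}\geq\ord_EI'^{(n)}$.
\end{proof}

\subsection{Independence of Distant Intersections}\hfill

For bihomogeneous $s\in R$ we define
$$
\theta(s;m,j)=\sum_{E\subseteq F_{m+j}}\rho_E\,\min\Bigl\{\frac{d^j\ord_Es^{(m)}}{a_E},\,1\Bigr\}.
$$
This measures how much $s$, evaluated at time $m$, vanishes on the intersection at time $m+j$. It equals $1$ if $s^{(m)}=0$.

\begin{proposition}\label{prop:indep}
Assume that
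\begin{enumerate}
\item[(a)] $s\in S$ is a nonzero form whose zero set contains no totally invariant subvariety, or
\item[(b)] $f$ has no totally invariant subvariety and $s\in R\setminus\mathfrak p$ is bihomogeneous.
\end{enumerate}
Let $\delta>0$ and $\mean(\cM)>0$. Then there are arbitrarily large $j$ such that
$$
\mean\bigl(\{m\in\cM\ \vert\ m+j\in\cM,\ \theta(s;m,j)<\delta\}\bigr)>0 .
$$
\end{proposition}
\begin{proof}
Let $\theta_j$ be the mean of the sequence $m\mapsto\theta(s;m,j)$. By Lem.~\ref{lem:khin} and Markov's inequality, it suffices to prove that $\frac1J\sum_{j<J}\theta_j\to0$.

Enlarge $\Bbbk$ so that $s$ is defined over it, and let $\mathcal V$ be the space of semivaluations on the bigraded algebra $\Bbbk[x,p]$. Formula \eqref{eq:Phi} defines a continuous map $\Phi\colon\mathcal V\to\mathcal V$. For $j\leq n$ and a component $E$ of $F_n$, put
$$
w_{n,j,E}(\sigma)=\frac{d^j\ord_E\sigma^{(n-j)}}{a_E}.
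$$
Let $\mu_{n,j}$ be the probability measure on $\mathcal V$ giving mass $\rho_E$ to $w_{n,j,E}$. Let $\mu_j$ be its mean over $n$, defined by integrating continuous functions. Then
$$
\Phi_*\mu_j=\mu_{j-1},\qquad\theta_j=\int\min\{w(s),1\}\,d\mu_j .
$$
Every limit point $\mu$ of $\frac1J\sum_{j<J}\mu_j$ is $\Phi$-invariant. We have to show that $w(s)=0$ for $\mu$-almost every $w$.

Let $\sigma\notin\mathfrak p$ have bidegree $(\alpha,\beta)$, and fix $j$. For almost all $n$, the section $\sigma^{(n-j)}$ is nonzero and $H_{n-j}-K_X$ is big. As $A_n$ is nef, Lem.~\ref{lem:bezout} gives
$$
\int w(\sigma)\,d\mu_{n,j}\leq\frac{d^j\operatorname{div}(\sigma^{(n-j)})\cdot A_n^{k-1}}{F_n\cdot A_n^{k-1}}\leq(4e)^k\bigl(\alpha+(k+2)\beta\bigr).
$$
By truncation and monotone convergence, the same bound holds for $\mu$. Since $\mathfrak p\cap S=0$, Lem.~\ref{lem:NA} applies to the image of $\mu$ in $\PP^{N,\mathrm{an}}$. This settles case (a).

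In case (b), it follows that almost every $w$ is zero on all nonzero forms in $x$ and finite outside $\mathfrak p$. For such $w$, elements of degree $\beta$ in $p$ with distinct finite values are linearly independent over $\Bbbk[x]$. They lie in a module of finite rank, so $w$ takes only finitely many values on them. The elements $f^{l*}s$ all have the same degree in $p$ and lie outside $\mathfrak p$. Hence
$$
(\Phi^lw)(s)=d^{-l}w(f^{l*}s)\longrightarrow0 .
$$
Invariance and dominated convergence give $\int\min\{w(s),1\}\,d\mu=0$.
\end{proof}

\section{Intersections with Hypersurfaces}
\label{sec:hyp}

In this section $k=1$. Thus $X$ is a smooth curve, $W=\{s_0=0\}$ with $\deg s_0=e$, and $F_n=\operatorname{div}(s_0^{(n)})$. We first show that few points of $X$ map to $W\cap\{h=0\}$. Put $\Pi_n=\varphi_n^{-1}\{s_0=h=0\}$.

\begin{lemma}\label{lem:few}
The sequence $\#\Pi_n/d^n$ has mean zero.
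\end{lemma}
\begin{proof}
Fix $J\geq1$ and a rational number $\varepsilon>0$. Choose $t$ such that $\tau_j=\varepsilon t/d^j$ is a positive integer for all $j<J$. The ideal $\mathfrak b_j=(f^{j*}s_0,f^{j*}h)$ is a complete intersection of codimension two. Filtering by its powers, we get
$$
\dim(S/\mathfrak b_j^{\tau_j})_t\leq\binom{\tau_j+1}{2}\,d^{2j}e\,(\deg h)\binom{t+N-2}{N-2}\leq c\,\varepsilon^2\dim S_t,
$$
where $c=N^2e\deg h$. Take $\varepsilon$ with $\frac12\leq c\varepsilon^2J<1$. Then some nonzero $s\in S_t$ lies in all the ideals $\mathfrak b_j^{\tau_j}$.

For almost all $m$ the section $s^{(m)}$ is nonzero. It vanishes to order at least $\tau_j$ at each point of $\Pi_{m+j}$. A sum of distinct $\tau_j$ is at most twice its largest term, so
$$
\sum_{j<J}\tau_j\,\#\Pi_{m+j}\leq2t\,d^m\deg V .
$$
Dividing by $\varepsilon td^m$ and taking means, we find $\mean(\#\Pi_n/d^n)\leq2\deg V/(\varepsilon J)=O(J^{-1/2})$.
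\end{proof}

We use the theorem of Brownawell and Masser \cite{BM} in the following form. Let $u_1+\dots+u_r=0$ be a sum of nonzero sections of a line bundle on a curve of genus $g$, with no vanishing proper subsum. If all their zeros lie in a finite set $\Pi$, then each ratio $u_i/u_{i'}$ has degree at most $r^2(\#\Pi+2g)$.

\begin{theorem}\label{thm:hyp}
If $W$ is a hypersurface containing no totally invariant subvariety, then \eqref{eq:bad} is impossible.
\end{theorem}
\begin{proof}
The image of a totally invariant subvariety is totally invariant, so none lies in a preimage of $W$. Put $j_1=0$ and $\cM_1=\cN$. For $i=2,\dots,N+2$, apply Prop.~\ref{prop:indep}(a) with
$$
s=\prod_{i'<i}f^{j_{i'}*}s_0,\qquad\cM=\cM_{i-1},\qquad\delta=\frac1{2N+2}.
$$
This gives $j_i>j_{i-1}$ and a set $\cM_i\subseteq\cM_{i-1}$ of positive mean.

Let $m\in\cM_{N+2}$. Then $m+j_i\in\cN$ for all $i$. The divisors $D_i=d^{-j_i}F_{m+j_i}$ all have degree $\nu=ed^m\deg V$, and the bounds on $\theta$ give
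\begin{equation}\label{eq:overlap}
\deg\min\{D_i,D_{i'}\}\leq\frac{\nu}{2N+2}\qquad(i\neq i').
\end{equation}
By \eqref{eq:bad}, they are supported in $\Pi=\bigcup_i\Pi_{m+j_i}$.

The $N+2$ forms $\sigma_i=(f^{j_i*}s_0)^{d^{j_{N+2}-j_i}}$ have the same degree. So they satisfy a nonzero homogeneous polynomial relation, say with $r$ terms, which does not depend on $m$. We evaluate it on $\varphi_m$ and pass to a minimal vanishing subsum. By the theorem of Brownawell and Masser, there are integers $n_i$, not all zero and with sum zero, such that the function $\prod_i(\sigma_i^{(m)})^{n_i}$ has degree at most $r^2(\#\Pi+2g(X))$.

The divisor of this function is $d^{j_{N+2}}\sum n_iD_i$. Choose $i$ with $|n_i|$ maximal; after inverting the function, $n_i>0$. Its divisor of zeros is then at least $D_i-\sum_{i'\neq i}\min\{D_i,D_{i'}\}$. By \eqref{eq:overlap},
$$
\tfrac12ed^m\deg V\leq r^2\Bigl(\sum_i\#\Pi_{m+j_i}+2g(X)\Bigr).
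$$
This holds on a set of positive mean, which contradicts Lem.~\ref{lem:few}.
\end{proof}

\section{Intersections in Arbitrary Codimension}
\label{sec:gen}

Until the end of the proof of Thm.~\ref{thm:gen}, we assume that $f$ is not exceptional. In particular, Thm.~\ref{thm:DS} applies to all cycles. Put $b=\dim B$.

Since $B$ need not contain all $k$-planes, we must first show that tangency to the preimages of $W$ is a nontrivial condition on $B$.

\begin{lemma}\label{lem:fibres}
There is a hypersurface $\Sigma\supseteq\Crit(f)$, with complement $U$, such that $\pi$ is flat with irreducible fibres over $U$, and $\hat f$ maps $B_y$ bijectively onto $B_{f(y)}$ for all $y\in U$.
\end{lemma}
\begin{proof}
For $y\notin\Crit(f)$, the map $\hat f$ embeds $B_y$ linearly in $B_{f(y)}$. For general $y$, both fibres have pure dimension $b-N$ and the same number of components, so the embedding is onto.

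Let $Y$ be the normalization of $\PP^N$ in the algebraic closure of $\CC(\PP^N)$ in $\CC(B)$. Its fibre over a general $y$ is the set of components of $B_y$. By the previous paragraph, $Y$ is the normalization of its own pull-back by $f$. Its branch locus $\Delta$ therefore satisfies \eqref{eq:exceptional} with $g=f$. By purity, $\Delta$ is a hypersurface or is empty, and so it is empty. Hence $Y=\PP^N$ and the general fibre of $\pi$ is irreducible. We conclude by generic flatness.
\end{proof}

Let $B^\circ\subseteq\pi^{-1}(U)$ be the dense open set where $B$ is smooth and $\pi$ is a submersion. We call a subvariety $C\subset\PP^N$ of codimension $k$ \emph{transverse} if, at some smooth point $y\in C\cap U$, some plane in $B_y$ is complementary to $T_yC$. If $C$ meets $U$, then $\pi^{-1}(C\cap U)$ is irreducible by Lem.~\ref{lem:fibres}. So for transverse $C$ the condition holds at a general point of $\pi^{-1}(C\cap U)$.

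\begin{lemma}\label{lem:form}
There is a smooth positive $(N-k,N-k)$-form $\Theta$ on $\PP^N$ with $\langle T^k,\Theta\rangle>0$ whose restriction to every non-transverse subvariety of codimension $k$ is zero.
\end{lemma}
\begin{proof}
Choose $m$ such that $\hat V_m$ meets $B^\circ$. The measure $T^k\wedge[f^m(V)]$ is nonzero and has no mass on proper subvarieties of $f^m(V)$. So its support contains a smooth point of $f^m(V)$ whose tangent plane belongs to $B^\circ$. Take coordinates $(z,\zeta)\in\CC^k\times\CC^{N-k}$ on a small polydisc centred there, in which $f^m(V)=\{\zeta=0\}$.

As $\pi$ is a submersion, the field of tangent planes along $\{\zeta=0\}$ extends to a local holomorphic section of $\pi$. It is given by equations $d\zeta=\Lambda(z,\zeta)\,dz$ with $\Lambda(z,0)=0$. Put
$$
\xi=\bigwedge_{a=1}^{N-k}\bigl(d\zeta-\Lambda\,dz\bigr)_a .
$$
The form $\xi$ restricts to zero on non-transverse subvarieties. It suffices to show that $T^k\wedge\xi\wedge\bar\xi\neq0$, for then we multiply $i^{(N-k)^2}\xi\wedge\bar\xi$ by a cut-off function.

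Suppose that this measure is zero, and let $u$ be a local potential of $T$. Pull back by $(z,\zeta)\mapsto(z,r\zeta)$ and let $r\to0$. The potentials converge locally uniformly to $u_0(z)=u(z,0)$. The pull-backs of $r^{-(N-k)}\xi$ converge locally uniformly to a form $\xi_0$, which equals $d\zeta_1\wedge\dots\wedge d\zeta_{N-k}$ modulo the $dz_a$. In the limit we get $(dd^cu_0)^k\wedge\xi_0\wedge\bar\xi_0=0$. Since $(dd^cu_0)^k$ has top degree in $z$, it vanishes near the origin. This contradicts the choice of the point.
\end{proof}

Let $j\geq l$. We call a component $C$ of the cycle $f^{j*}W$ \emph{$l$-regular} if all of $C,f(C),\dots,f^{j-l}(C)$ meet $U$. In that case, by Lem.~\ref{lem:fibres}, $C$ is transverse if and only if $f^{j-l}(C)$ is. We call $C$ \emph{$l$-good} if it is $l$-regular and transverse. Degrees of components are counted with their multiplicities.

\begin{proposition}\label{prop:good}
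For every $\eta>0$ there is $l$ such that, for all $j\geq l$, the components of $f^{j*}W$ which are not $l$-good have total degree at most $\eta\,d^{jk}$.
\end{proposition}
\begin{proof}
Start the random sequence of Lem.~\ref{lem:walk} at a very general point of $W$. Then $y_j$ lies on exactly one component of $f^{j*}W$. If $C$ has multiplicity $n_C$, the projection formula shows that $y_j\in C$ with probability $n_C\deg C/(d^{jk}\deg W)$. Hence the components which are not $l$-regular have total degree at most $\eta_l\,d^{jk}$, where $\eta_l/\deg W$ is the probability that $y_n\in\Sigma$ for some $n\geq l$. By Lem.~\ref{lem:walk}, $\eta_l\to0$.

Let $W'$ be the non-transverse part of $f^{l*}W$, and write its degree as $\eta_l'\,d^{lk}$. The form $\Theta$ vanishes on the $l$-regular components of $(f^{j-l})^*W'$. Therefore
$$
d^{-jk}\bigl\langle(f^{j-l})^*[W'],\Theta\bigr\rangle\leq c_\Theta\,\eta_l,
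$$
where $c_\Theta$ depends only on $\Theta$. By Thm.~\ref{thm:DS}, the left side tends to $\eta_l'\langle T^k,\Theta\rangle$ as $j\to\infty$. Thus $\eta_l'\to0$, and any $l$ with $\eta_l+\eta'_l\leq\eta$ will do.
\end{proof}

We can now construct the auxiliary sections.

\begin{proposition}\label{prop:aux}
Assume \eqref{eq:bad}, and let $c_1>0$. There are integers $\lambda\geq2e$ and $j_0$ with the following property. For every set $\mathcal J$ of at most $c_1\lambda^k$ integers $j\geq j_0$, there is $s\in R\setminus\mathfrak p$ of some bidegree $(t,t)$, $t\geq1$, such that
$$
\ord_Es^{(m)}\geq\frac{2t}{\lambda d^j}\,a_E
$$
whenever $j\in\mathcal J$, $m+j\in\cN$, and $E$ is a component of $F_{m+j}$.
\end{proposition}
\begin{proof}
Fix $\eta>0$ with $c_1b\,2^{b+k}\eta<\frac12$, and take $l$ from Prop.~\ref{prop:good}. Let $I'$ be the radical of $f^{l*}I$, and choose $r$ with $I'^r\subseteq f^{l*}I$. We define ideals of $R$ by
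$$
\mathfrak a=(f^{l*}I)+\mathfrak j(I',f^{l*}h)^{2r},\qquad\mathfrak a_j=(f^{j-l})^*\mathfrak a\quad(j\geq l).
$$
They have three properties.
\begin{enumerate}
\item[(i)] If $m+j\in\cN$ and $E$ is a component of $F_{m+j}$, then $\ord_E\mathfrak a_j^{(m)}\geq a_E$. This follows from \eqref{eq:bad} and Lem.~\ref{lem:hensel}, applied at time $m+j-l$.
\item[(ii)] The ideal $\mathfrak a_j$ contains $f^{j*}I$, and it does not vanish identically on $\pi^{-1}(C\cap U)$ if $C$ is $l$-good. Indeed, $\hat f^{j-l}$ sends a general point of this set to a plane transverse to the reduced variety $f^{-l}(W)$, at a smooth point where $f^{l*}h\neq0$.
\item[(iii)] There is an integer $c\geq e$, independent of $j$, such that $\mathfrak a_j$ is generated in bidegrees at most $(cd^j,c)$.
\end{enumerate}

Let $H$ and $P$ be the classes of $\mathcal O_B(1,0)$ and $\mathcal O_B(0,1)$, and put $L=H+P$. Choose a smooth projective model $B_j\to B$ on which $\mathfrak a_j$ becomes $\mathcal O(-d^jG_j)$, for an effective $\mathbb Q$-divisor $G_j$. We take it to be an isomorphism over the points of $B^\circ$ where $\mathfrak a_j$ does not vanish. Put
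$$
P_j=cH+cd^{-j}P,\qquad M_j=P_j-G_j,\qquad\sigma_{i,j}=G_j\cdot M_j^{i-1}\cdot L^{b-i}.
$$
By (iii), the divisor $d^jM_j$ is base point free. Hence $0\leq\sigma_{i,j}\leq c^bL^b$ for $1\leq i\leq b$.

\begin{claim}\label{claim}
As $j\to\infty$, we have $\sigma_{i,j}\to0$ for $i<k$, and $\limsup\sigma_{k,j}\leq\eta L^b$.
\end{claim}
\begin{proof}[Proof of the Claim]
Let $i\leq k$, and let $\Gamma$ be the cycle cut out by $i$ general forms of degree $c$ in $I$. It has codimension $i$ and degree $c^i$. If $i=k$, it contains $W$ with multiplicity one.

Pull these forms back by $f^j$ and multiply them by general forms of degree $c$ in $p$. We obtain $i$ sections of $d^jM_j$. Consider the cycle $\Gamma_j=\pi^*f^{j*}\Gamma$ on $B^\circ$. Its components on which $\mathfrak a_j$ does not vanish are proper components of the intersection of these sections. By \cite[\S12.2]{Fu}, the total $L$-degree of their closures is at most $d^{ji}M_j^i\cdot L^{b-i}$.

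If $i<k$, all components of $\Gamma_j$ are of this kind. If $i=k$, then by (ii) the remaining ones lie over components $C$ of $f^{j*}W$ which are not $l$-good. By B\'ezout's theorem in a product of projective spaces, those over $C$ have $L$-degree at most $(\deg C)\,H^k\cdot L^{b-k}$. Together they contribute at most $\eta\,d^{jk}L^b$.

Since $\pi$ is a submersion on $B^\circ$, Thm.~\ref{thm:DS} gives $d^{-ji}[\Gamma_j]\to c^i\pi^*T^i$ there. The limit has mass $c^iH^i\cdot L^{b-i}$ on $B^\circ$, because $T$ has continuous potentials. Mass is lower semicontinuous, so
$$
\liminf_jM_j^i\cdot L^{b-i}\geq c^iH^i\cdot L^{b-i}-
\begin{cases}0&\text{if }i<k,\\ \eta L^b&\text{if }i=k.\end{cases}
$$
On the other hand, $\sigma_{i,j}$ is one of the nonnegative terms in
$$
(P_j^i-M_j^i)\cdot L^{b-i}=\sum_{a<i}G_j\cdot M_j^a\cdot P_j^{i-1-a}\cdot L^{b-i}.
$$
As $P_j\to cH$, the claim follows.
\end{proof}

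Put $\varepsilon=2/\lambda$, where $\lambda\geq2c$. The divisor $L-\varepsilon G_j=(L-\varepsilon P_j)+\varepsilon M_j$ is nef, and $L+\varepsilon M_j$ exceeds it by the nef divisor $\varepsilon P_j$. By Claim~\ref{claim},
\begin{align*}
L^b-(L-\varepsilon G_j)^b&\leq b\,\varepsilon\,G_j\cdot(L+\varepsilon M_j)^{b-1}\\
&\leq b\,2^b\bigl(\eta\,\varepsilon^k+c^b\varepsilon^{k+1}\bigr)L^b+o(1)
\end{align*}
as $j\to\infty$. By the choice of $\eta$, we can take first $\lambda$ and then $j_0\geq l$ so large that
\begin{equation}\label{eq:cost}
L^b-(L-\varepsilon G_j)^b<\frac{L^b}{c_1\lambda^k}\qquad(j\geq j_0).
\end{equation}

Let $t$ be large and divisible, and put $\tau_j=\varepsilon t/d^j$. The space $(R/\mathfrak p)_{t,t}$ has dimension $t^bL^b/b!+o(t^b)$. By asymptotic Riemann--Roch on $B_j$, vanishing along $\varepsilon tG_j$ imposes at most
$$
\bigl(L^b-(L-\varepsilon G_j)^b\bigr)\,t^b/b!+o(t^b)
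$$
conditions on it. By \eqref{eq:cost}, some $s\notin\mathfrak p$ satisfies these conditions for all $j\in\mathcal J$. In other words, $s$ is integral over the ideal sheaf $\mathfrak a_j^{\tau_j}$ on $B$.

Now let $j$, $m$, $E$ be as in the statement, and let $\nu$ be the least order along $E$ of a coordinate of $p^{(m)}$. Dividing $p^{(m)}$ by the $\nu$-th power of a local equation of $E$, we get a map to $B$ which is regular at the generic point of $E$. Integral dependence and (iii) give
$$
\ord_Es^{(m)}-t\nu\geq\tau_j\bigl(\ord_E\mathfrak a_j^{(m)}-c\nu\bigr).
$$
Since $c\tau_j\leq t$, property (i) yields $\ord_Es^{(m)}\geq\tau_ja_E$.
\end{proof}

\begin{theorem}\label{thm:gen}
If $f$ is not exceptional, then \eqref{eq:bad} is impossible.
\end{theorem}
\begin{proof}
Apply Prop.~\ref{prop:aux} with $c_1=(k+4)^k$, and put $M=c_1\lambda^k+1$. Starting from $\cM_0=\cN$, we choose $s_i$, $j_i$ and $\cM_i$ for $i=1,\dots,M$ in turn.

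Let $s_i$, of bidegree $(t_i,t_i)$, be given by Prop.~\ref{prop:aux} for $\mathcal J=\{j_1,\dots,j_{i-1}\}$. By Prop.~\ref{prop:indep}(b), there are $j_i>j_{i-1}$ and $\cM_i\subseteq\cM_{i-1}$ of positive mean such that
\begin{equation}\label{eq:small}
m+j_i\in\cN\quad\text{and}\quad\theta(s_i;m,j_i)<\frac1{2\lambda}\qquad\text{for all }m\in\cM_i .
\end{equation}
Fix $m\in\cM_M$ so large that $H_m-K_X$ is big. By \eqref{eq:small}, all the $s_i^{(m)}$ are nonzero.

Let $q$ be large and divisible, and put $\tau_i=q/(\lambda d^{j_i})$. We define a filtration
$$
H^0\bigl(X,q(K_X+(k+3)H_m)\bigr)=Q_1\supseteq Q_2\supseteq\dots\supseteq Q_{M+1},
$$
where $Q_{i+1}$ consists of the $\sigma\in Q_i$ with $\ord_E\sigma\geq2\tau_ia_E$ for all components $E$ of $F_{m+j_i}$.

The section $(s_i^{(m)})^{q/t_i}$ belongs to $H^0(X,q(K_X+(k+2)H_m))$. By the choice of $s_i$, multiplication by it maps $H^0(X,qH_m)$ into $Q_i$. A section $u$ is sent into $Q_{i+1}$ exactly when $\ord_Eu\geq\tau_ic_Ea_E$ for all components $E$ of $F_{m+j_i}$, where
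$$
c_E=2-\min\Bigl\{\frac{\lambda}{t_i}\cdot\frac{d^{j_i}\ord_Es_i^{(m)}}{a_E},\,2\Bigr\}.
$$
By \eqref{eq:small}, we have $\sum\rho_Ec_E\geq2-2\lambda\,\theta(s_i;m,j_i)\geq1$. Since $qH_m\sim\lambda\tau_iH_{m+j_i}$, Lem.~\ref{lem:drop} gives
$$
\dim Q_i/Q_{i+1}\geq\frac{\tau_i^kH_{m+j_i}^k}{k!}-o(q^k)=\frac{q^kH_m^k}{k!\,\lambda^k}-o(q^k).
$$
Summing over $i$ and letting $q\to\infty$, we obtain
$$
M\lambda^{-k}H_m^k\leq\vol\bigl(K_X+(k+3)H_m\bigr)\leq(k+4)^kH_m^k .
$$
This contradicts the choice of $M$.
\end{proof}

This completes the proof of Thm.~\ref{thm:main}. We now check that a general map satisfies its hypotheses.

\begin{proposition}\label{prop:open}
Let $N,d\geq2$. For $f$ in a nonempty Zariski open subset of the space of endomorphisms of degree $d$, the conclusion of Thm.~\ref{thm:main} holds for all $V,W\subsetneq\PP^N$ such that $\dim V+\dim W\geq N$ and the orbit of $V$ is Zariski dense.
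\end{proposition}
\begin{proof}
On the open set of \cite{DS09}, the preimages of every point equidistribute to $T^N$, so there is no totally invariant subvariety. For $N=2$, part (\ref{main1}) then applies.

Let $N\geq3$. A general $f$ is simply branched, because over a general line it restricts to a general pencil in a very ample linear system on a smooth curve. So a general point of any hypersurface has at least $d^N-2$ non-critical preimages.

Suppose that $\Delta$ and $g$ satisfy \eqref{eq:exceptional}. Then so do $\Delta$ and every iterate $f^n$ of $g$. A very general point of a component of $\Delta$ has at least $(d^N-2)^n$ preimages outside $\Crit(f^n)$, and they all lie on $\Delta$. As $d^N-2>d^{N-1}$, this contradicts \eqref{eq:fibre} for large $n$. Hence $f$ is not exceptional, and part (\ref{main2}) applies.
\end{proof}

We close with an example showing that totally invariant subvarieties are a real obstruction.

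\begin{example}\label{ex}
Let $f=[x_0^d:x_1^d:x_2^d]$, $V=\{x_1=2x_0\}$ and $W=\{x_1=3x_0\}$. The lines $f^n(V)=\{x_1=2^{d^n}x_0\}$ are distinct, so the orbit of $V$ is Zariski dense, and the same holds for $W$. Nevertheless, $\mathcal I_{\NN}(V,W)$ consists only of the totally invariant point $[0:0:1]$.
\end{example}

\end{document}
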